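\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Freeness and the characteristic]{Freeness of line arrangements depends on the characteristic at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
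Ziegler found an intersection lattice that is free in characteristic zero and not free in characteristic $3$. Isolated examples have since appeared for the primes $2$ and $11$. We show that every prime occurs. For each prime $p$ we give a rank three lattice, realizable over every algebraically closed field, whose realizations are free exactly when the characteristic is not $p$. In higher rank, any finite set of primes can be prescribed. For odd $p$ we compute the minimal free resolution of the derivation module, and we find that the failure of freeness grows without bound.

In the second part we study how freeness can be lost in any family of line arrangements with constant lattice. Every component of the nonfree locus has codimension at most two, whatever the exponents. When the two nontrivial exponents agree, the determinant that detects freeness vanishes to even order. We do not decide Terao's conjecture over any fixed field.
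\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x,y,z]$, where $k$ is a field, and let $\cA$ be an arrangement of $n$ lines in $\PP^2$, not all through one point, defined by linear forms $\alpha_1,\dots,\alpha_n$. Its module of logarithmic derivations is
\[
D(\cA)=\{\theta\in \operatorname{Der}_k(S) : \theta(\alpha_i)\in(\alpha_i) \hbox{ for all } i\},
\]
graded by the degree of the coefficients. The arrangement is {\em free} if $D(\cA)$ is a free module. Terao's conjecture (\cite{OT} Conjecture 4.138) predicts that over a fixed field, freeness depends only on the intersection lattice.

The conjecture holds for at most $14$ lines in every characteristic \cite{BK}, and for at most $20$ lines over $\mathbb C$ \cite{AS}. Tsujie \cite{T} recently disproved it over $\mathbb F_{121}$. Over $\mathbb C$ it is open, although the stronger statement about generic splitting types fails for $21$ lines \cite{AAS}.

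This paper concerns the reason why the field has to be fixed. Call a prime $p$ {\em exceptional} for a lattice $L$ if $L$ has a free realization in characteristic zero and a nonfree realization in characteristic $p$. Ziegler (\cite{Z2} Example 4.1) showed that $3$ is exceptional for an arrangement of nine lines. The computer classification in \cite{BBJKL} and \cite{BK} gives the prime $2$, with eleven lines. Tsujie's counterexample rests on the fact that $11$ is exceptional for an arrangement of $27$ lines. We know of no other primes in the literature. This leaves the question of which primes are exceptional, and in particular of whether the dependence on the characteristic disappears once finitely many primes are excluded. Our first result answers it (Theorem~\ref{odd}, Theorem~\ref{two}, Corollary~\ref{sets}).

\medskip

\noindent {\bf Theorem.} {\em For every prime $p$ there is a rank three lattice $L_p$, realizable over every algebraically closed field, such that a realization of $L_p$ over a field $k$ is free if and only if $\chr k\neq p$.

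More generally, for every finite set $\Sigma$ of primes there is a lattice, realizable over every algebraically closed field, whose realizations over $k$ are free if and only if $\chr k\notin\Sigma$.}

\medskip

For odd $p$, the lattice $L_p$ is that of the Fermat arrangement $(x^p-y^p)(y^p-z^p)(z^p-x^p)$, and $L_3$ is Ziegler's example. The $3p$ lines form three pencils. In suitable coordinates, reduction modulo $p$ keeps the lines distinct and makes the three centers collinear. The line through the centers does not belong to the arrangement, so the lattice does not change, but the derivation module does.

The fact that three pencils can carry either a multiplicative or an additive group is familiar from the theories of nets \cite{KNP} and of biased graphs \cite{Za}. Our coordinates come from the deformation of Artin-Schreier theory to Kummer theory \cite{SOS}. Nonfreeness is detected by the Frobenius derivation, as in \cite{Z2} and \cite{T}.

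In these examples the free and nonfree realizations belong to one family with constant lattice. Yuzvinsky \cite{Yu} proved that freeness is an open condition in such families, and Barakat and K\"uhne \cite{BK} described the nonfree locus by Fitting ideals. Our second result restricts this locus for every rank three lattice, in equal and in mixed characteristic (Theorem~\ref{codim}, Theorem~\ref{parity}). The determinant $\Delta_H$ in the statement is the one studied by Wakefield and Yuzvinsky \cite{WY}; see Notation~\ref{delta}.

\medskip

\noindent {\bf Theorem.} {\em Consider a family of line arrangements with constant lattice over a Noetherian ring $R$.
\begin{itemize}
\item[\em (i)] Every irreducible component of the nonfree locus has codimension at most two in $\Spec R$.
\item[\em (ii)] Suppose that $R$ is a discrete valuation ring and that the generic member is free with exponents $(1,d,d)$. Then the valuation of $\Delta_H$ is even, and it is the same for all lines $H$ of the arrangement.
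\end{itemize}}

\medskip

For exponents $(1,d_1,d_2)$ with $d_1\le d_2$, Yoshinaga's criterion \cite{Yo} presents the nonfree locus as a determinantal locus of codimension at most $d_2-d_1+1$. Part (i) removes the dependence on the exponents.

Along the way we answer several related questions.

\begin{itemize}
\item {\em Must the nonfree realization be close to free?} No (Theorem~\ref{res} shows that the module measuring nonfreeness has length $2(p-1)(p-2)$).
\item {\em Is it an accident that $3$ ramifies in the field of definition of Ziegler's example?} No (Corollary~\ref{ram} shows that this is forced by the numerical data of the lattice).
\item {\em Are the lattices $L_p$ counterexamples to Terao's conjecture over a fixed field?} No. In a given characteristic their realizations are all free or all nonfree. Our results therefore fall short of extending Tsujie's theorem to other characteristics.
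\end{itemize}

Section \ref{tools} collects the facts about vector bundles that we need. The first theorem is proved in \S\ref{every} and refined in \S\ref{failure}, and the second is proved in \S\ref{locus}. Some open questions are listed in \S\ref{open}.

\section{Tools}\label{tools}

The statements in this section are standard over $\mathbb C$. We include proofs because we need them over arbitrary fields and rings.

\begin{notation}\label{numerics}
Let $L$ be the lattice of a simple rank three matroid on $n$ elements. We call its rank two flats {\em points}, and we write $m_P$ for the number of elements in the point $P$. Put
\[
b=\sum_P(m_P-1)-(n-1),
\]
and let $d_1,d_2$ be the roots of $t^2-(n-1)t+b$. When they are real we take $d_1\le d_2$.
\end{notation}

\begin{notation}
A {\em family with lattice $L$} over a Noetherian ring $R$ is a list of linear forms $\alpha_1,\dots,\alpha_n\in R[x,y,z]$ such that $\det(\alpha_i,\alpha_j,\alpha_l)$ is zero for every dependent triple of $L$ and is a unit for every independent triple. Let $H_i\subset\PP^2_R$ be defined by $\alpha_i$. We identify $\cO^3$ with the sheaf of derivations $f\partial_x+g\partial_y+h\partial_z$, and we set
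\[
\cD=\ker\Big(\cO^3\longrightarrow\bigoplus_i\cO_{H_i}\Big),\qquad \theta\mapsto(\theta(\alpha_i))_i .
\]
The Euler derivation $\theta_E=x\partial_x+y\partial_y+z\partial_z$ gives a map $\cO(-1)\to\cD$, whose cokernel we denote by $\cE$. Over a field, $H^0(\cE(e))$ is the degree $e$ part of $D(\cA)/S\theta_E$.
\end{notation}

\begin{proposition}\label{bundle}
The sheaf $\cE$ is locally free of rank two, and its formation commutes with base change. On each fiber we have $c_1(\cE)=1-n$ and $c_2(\cE)=b$.
\end{proposition}

\begin{proof}
The lines through a given point of $\PP^2_R$ form a flat of rank at most two, and the other lines impose no condition near that point. If the flat is empty then $\cD=\cO^3$ there. Otherwise let it consist of $\alpha_1,\dots,\alpha_m$. We can choose coordinates so that $\alpha_1=x$ and $\alpha_i=a_ix+b_iy$, with $b_i$ a unit, for $2\le i\le m$. We claim that
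\begin{equation}\label{local}
\partial_z,\qquad x\partial_x+y\partial_y,\qquad \alpha_2\cdots\alpha_m\,\partial_y
\end{equation}
is a basis for the derivations tangent to these $m$ lines. Subtracting multiples of the first two, we reduce any such derivation to the form $h\partial_y$. Then $h\in(\alpha_i)$ for $2\le i\le m$. Any two of the $\alpha_i$ are part of a basis of the linear forms, so $\alpha_2\cdots\alpha_m$ divides $h$. This proves the claim.

The basis (\ref{local}) remains a basis after any base change. Since $\theta_E$ vanishes nowhere as a section of $\cO(1)^3$, it spans a subbundle of $\cD$. The first assertion follows.

Now let $R$ be a field. By (\ref{local}), the cokernel of $\cO^3\to\bigoplus\cO_{H_i}$ at a point of multiplicity $m$ comes from a graded $k[x,y]$-module with Hilbert series
\[
\frac{m(1-t)-2+t+t^{m-1}}{(1-t)^2}.
\]
Its length is therefore $\binom{m-1}{2}$. Since $\sum_P\binom{m_P}{2}=\binom n2$, these lengths add up to $\binom{n-1}{2}-b$. Hence
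\[
\chi(\cE(e))=3\binom{e+2}{2}-\binom{e+1}{2}-n(e+1)+\binom{n-1}{2}-b
=\sum_{i=1}^2\binom{e-d_i+2}{2}.
\]
The Chern classes now follow from the Riemann-Roch theorem.
\end{proof}

\begin{proposition}\label{criterion}
Let $\cA$ be a realization of $L$ over a field.
\begin{itemize}
\item[(i)] If $\cA$ is free then $d_1,d_2$ are integers and $\cE\cong\cO(-d_1)\oplus\cO(-d_2)$.
\item[(ii)] If $d_1,d_2$ are integers then $\cA$ is free if and only if $H^0(\cE(d_1-1))=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D(\cA)_0=0$, the derivation $\theta_E$ is a minimal generator. If $\cA$ is free, it follows that $D(\cA)/S\theta_E$ is free, and Proposition~\ref{bundle} determines the degrees of its generators. This gives (i) and one direction of (ii).

For the converse, let $r\ge d_1$ be the least integer with $H^0(\cE(r))\ne0$. A nonzero section of $\cE(r)$ has a finite zero scheme, of length
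\[
c_2(\cE(r))=(r-d_1)(r-d_2).
\]
Suppose that $r>d_1$. Since $\chi(\cE(d_1))\ge1$, we get $H^2(\cE(d_1))\neq0$, and Serre duality gives $H^0(\cE(d_2-3))\ne0$. Thus $d_1<r<d_2$ and the length is negative, which is absurd. So $r=d_1$ and the section has no zeros. Then $\cE$ and $\cD$ are successive extensions of line bundles on $\PP^2$. They split, and $D(\cA)=\bigoplus_e H^0(\cD(e))$ is free.
\end{proof}

Next we recall Ziegler's restriction to a line \cite{Z1}. Let $H$ be a line of the family. For each point $P$ on $H$, put $\mu_P=m_P-1$, and let $u_P$ be the restriction to $H$ of the form defining another line through $P$. Note that $\sum_{P\in H}\mu_P=n-1$.

\begin{proposition}\label{ziegler}
There is an exact sequence on $H\cong\PP^1_R$,
\[
0\to\cE|_H\to\cO_H^2\to\bigoplus_{P\in H}\cO_H/(u_P^{\mu_P})\to0,
\]
in which a derivation $\theta$ in two variables is sent to $(\theta(u_P))_P$.
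\end{proposition}

\begin{proof}
Let $H$ be defined by $z$. The map $\theta\mapsto\theta(z)/z$ splits off $\theta_E$, so $\cE$ is isomorphic to the subsheaf of $\cD$ on which $\theta(z)=0$. Near $P$, choose coordinates $z,u,w$ with $u$ restricting to $u_P$. By (\ref{local}), this subsheaf has basis $\partial_w$ and $h\partial_u$, where $h$ is the product of the $\mu_P$ other forms through $P$. On $H$ these become $\partial_w$ and a unit multiple of $u^{\mu_P}\partial_u$, which form a local basis of the stated kernel. Away from the points $P$ both sheaves equal $\cO_H^2$.
\end{proof}

\begin{notation}\label{delta}
Suppose that $R$ is local and that $d_1=d_2=d$ is an integer. Twist the sequence of Proposition~\ref{ziegler} by $d-1$ and take global sections. We obtain a map between two free $R$-modules of rank $2d$, with kernel $H^0(\cE|_H(d-1))$ and cokernel $H^1(\cE|_H(d-1))$. We denote its determinant by $\Delta_H$. It is well defined up to a unit.
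\end{notation}

Part (i) of the next result is a special case of Yoshinaga's criterion \cite{Yo}. In characteristic zero, the nonvanishing that follows from (ii) is in \cite{WY}.

\begin{proposition}\label{det}
In the setting of Notation~\ref{delta}:
\begin{itemize}
\item[(i)] If $R$ is a field then the arrangement is free if and only if $\Delta_H\ne0$.
\item[(ii)] If every point on $H$ has multiplicity three then $\Delta_H$ is a unit times $d-1$.
\end{itemize}
\end{proposition}

\begin{proof}
If the arrangement is free then $\cE|_H(d-1)\cong\cO_H(-1)^2$ has no cohomology. If it is not free then $\cE(r)$ has a section with finitely many zeros for some $r\le d-1$. This section does not vanish on $H$, so $H^0(\cE|_H(d-1))\ne0$. This proves (i).

For (ii), there are exactly $d$ points on $H$. After a faithfully flat local extension of $R$ we may assume that the residue field is infinite. We can then choose an affine coordinate $x$ in which the points are $x=s_1,\dots,s_d$, and the differences $s_i-s_j$ are units. Our map sends a pair $(f,g)$ of polynomials of degree less than $d$ to the classes of $f-s_ig$ modulo $(x-s_i)^2$. With $F=f-xg$, these classes are recorded by the values
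\[
F(s_i)\qquad\hbox{and}\qquad F'(s_i)+g(s_i).
\]
Let $\pi=\prod(x-s_i)$, and let $\gamma(g)$ be the coefficient of $x^{d-1}$ in $g$. Then $F=F_0-\gamma(g)\pi$ with $\deg F_0<d$, and $(f,g)\mapsto(F_0,g)$ is an automorphism. Evaluation at the $s_i$ is an isomorphism on polynomials of degree less than $d$. So up to isomorphisms our map is
\[
(F_0,g)\longmapsto\big(F_0,\ F_0'+g-\gamma(g)\pi'\big).
\]
Its determinant is $1-\gamma(\pi')=1-d$.
\end{proof}

\section{Every prime is exceptional}\label{every}

We first treat the odd primes.

\begin{notation}
Let $p$ be an odd prime. The lattice $L_p$ has $3p$ elements $a_i,b_j,c_l$, with $i,j,l\in\ZZ/p$. Its points are the three sets $\{a_i\}_i$, $\{b_j\}_j$, $\{c_l\}_l$, which we call the {\em centers}, and the $p^2$ triples $\{a_i,b_j,c_l\}$ with $i+j+l=0$. Here
\[
b=3(p-1)+2p^2-(3p-1)=2p^2-2,
\]
so $(d_1,d_2)=(p+1,\,2p-2)$.
\end{notation}

\begin{theorem}\label{odd}
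Let $p$ be an odd prime. Then $L_p$ is realizable over every algebraically closed field. A realization over a field $k$ is free if and only if $\chr k\ne p$.
\end{theorem}

\begin{proof}
We begin by finding all realizations. No line of a realization contains two of the centers. There are two cases.

\medskip

\underline{Case 1}: {\em The centers are not collinear.}

\medskip

Take the centers as the coordinate points. The lines are then
\[
a_i:\ y=\lambda_iz,\qquad b_j:\ z=\mu_jx,\qquad c_l:\ x=\nu_ly
\]
with nonzero constants, and $a_i,b_j,c_l$ are concurrent if and only if $\lambda_i\mu_j\nu_l=1$. After rescaling we may assume that $\lambda_0=\mu_0=1$. The triples $(i,0,-i)$ and $(0,i,-i)$ give $\lambda_i=\mu_i=\nu_{-i}^{-1}$. The remaining triples give $\lambda_i\lambda_j=\lambda_{i+j}$. Thus $\lambda$ is an injective homomorphism $\ZZ/p\to k^*$. In particular $\chr k\ne p$, and the arrangement is defined by
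\[
Q=(x^p-y^p)(y^p-z^p)(z^p-x^p).
\]
Conversely, $Q$ defines a realization of $L_p$ whenever $k$ contains $p$ distinct $p$-th roots of unity.

The freeness of this arrangement is classical. The derivations
\[
\theta_E,\qquad x^{p+1}\partial_x+y^{p+1}\partial_y+z^{p+1}\partial_z,\qquad
(yz)^{p-1}\partial_x+(xz)^{p-1}\partial_y+(xy)^{p-1}\partial_z
\]
are tangent to every line. Up to sign, the determinant of their coefficients is the Vandermonde determinant of $x^p,y^p,z^p$, which is $Q$. They form a basis by Saito's criterion (\cite{OT} Theorem 4.19): over any field, three logarithmic derivations form a basis if their determinant is a nonzero constant times the defining polynomial.

\medskip

\underline{Case 2}: {\em The centers are collinear.}

\medskip

Let the line through the centers be $z=0$. We can choose coordinates so that the lines are
\[
a_i:\ x=\lambda_iz,\qquad b_j:\ y=\mu_jz,\qquad c_l:\ x+y=-\nu_lz .
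\]
Now $a_i,b_j,c_l$ are concurrent if and only if $\lambda_i+\mu_j+\nu_l=0$. After a translation we may assume that $\lambda_0=\mu_0=0$. As in Case 1, we find that $\lambda=\mu=\nu$ is an injective homomorphism $\ZZ/p\to(k,+)$. Hence $\chr k=p$. After rescaling $z$, the arrangement is defined by
\begin{equation}\label{additive}
Q=\varphi(x)\,\varphi(y)\,\varphi(x+y),\qquad\hbox{where }\varphi(u)=u^p-z^{p-1}u .
\end{equation}
Conversely, (\ref{additive}) defines a realization of $L_p$ over every field of characteristic $p$.

Since $\varphi(x+y)=\varphi(x)+\varphi(y)$, the derivation
\[
\eta_1=\varphi(x)\partial_x+\varphi(y)\partial_y
\]
belongs to $D(\cA)$. It has degree $p=d_1-1$, and it is not a multiple of $\theta_E$ because $\eta_1(z)=0$. By Proposition~\ref{criterion}, the arrangement is not free.
\end{proof}

The two cases of the proof fit into a single family.

\begin{example}\label{family}
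Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity, let $t=\zeta-1$, and put $[i]=(\zeta^i-1)/t\in\ZZ[\zeta]$. Consider the forms
\[
a_i=x-[i]z,\qquad b_j=\zeta^jy-[j]z,\qquad c_l=\zeta^lx+y+[l]z .
\]
Where $t$ is invertible, we may use the coordinates $X=z+tx$, $Y=z-ty$ and $z$. The lines become
\[
X=\zeta^iz,\qquad z=\zeta^jY,\qquad Y=\zeta^lX,
\]
which is the Fermat arrangement. Modulo $t$ we have $\zeta=1$ and $[i]=i$, and we obtain (\ref{additive}). So this is a family with lattice $L_p$ over $\ZZ[\zeta]$, and its nonfree locus is the single prime $(t)$.
\end{example}

For $p=2$ the same construction gives the braid arrangement, which is free in all characteristics. We use instead the eleven lines formed by the sides and diagonals of a regular pentagon and the line at infinity. This lattice was studied by computer in \cite{BBJKL} and \cite{BK}; we give a direct proof.

\begin{notation}
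The lattice $L_2$ has an element $\ell_{ij}$ for each two-element subset $\{i,j\}$ of $\ZZ/5$, and one further element $\ell_\infty$. Its points are the five quadruples $\{\ell_{ij}:j\ne i\}$, the five triples $\{\ell_{i+1,i-1},\ell_{i+2,i-2},\ell_\infty\}$, and the ten remaining pairs. Here $b=25$ and $d_1=d_2=5$.
\end{notation}

\begin{theorem}\label{two}
The lattice $L_2$ is realizable over every algebraically closed field. A realization over a field $k$ is free if and only if $\chr k\ne2$.
\end{theorem}

\begin{proof}
Let $\tau$ satisfy $\tau^2=\tau+1$, and consider the affine points
\[
P_0=(0,0),\quad P_1=(1,0),\quad P_2=(\tau,1),\quad P_3=(1,\tau),\quad P_4=(0,1).
\]
They are distinct, since $\tau(\tau-1)=1$. Let $\ell_{ij}$ be the chord $P_iP_j$, and let $\ell_\infty$ be the line at infinity. For $i=0,\dots,4$, the chords $\ell_{i+1,i-1}$ and $\ell_{i+2,i-2}$ have the common directions
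\[
(1,-1),\quad(\tau,1),\quad(0,1),\quad(1,0),\quad(1,\tau),
\]
respectively. The determinant of any two of these vectors is $\pm1$, $\pm\tau$ or $\pm\tau^2$, so the five directions are distinct in every characteristic. The four chords through any $P_i$ have different directions, so no three of the $P_i$ are collinear. Three chords through any other affine point would have six distinct endpoints, which is impossible. Hence the lattice is $L_2$.

In any realization of $L_2$, all the points on $\ell_\infty$ have multiplicity three. By Proposition~\ref{det}, the realization is free if and only if $4\ne0$ in $k$.
\end{proof}

\begin{corollary}\label{sets}
Let $\Sigma$ be a finite set of primes. There is a lattice, realizable over every algebraically closed field, whose realizations over a field $k$ are free if and only if $\chr k\notin\Sigma$.
\end{corollary}

\begin{proof}
If $\Sigma$ is empty, take a Boolean lattice. Otherwise take the product of the $L_p$ for $p\in\Sigma$. Up to an empty factor, each of its realizations is a product of realizations of the $L_p$. A product of hyperplane arrangements is free if and only if every factor is free (\cite{OT} Proposition 4.28).
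\end{proof}

\section{Measuring the failure of freeness}\label{failure}

For a line arrangement $\cA$ over a field, the graded module
\[
M(\cA)=\bigoplus_{e\in\ZZ}H^1(\PP^2,\cE(e))
\]
has finite length. By Horrocks' splitting criterion it is zero exactly when $\cA$ is free. We now compute it for the nonfree realizations in Theorem~\ref{odd}. These are obtained by deleting one line from a free arrangement, so the shape of the resolution is the one found by Abe \cite{A}. We need the maps as well, and we give a direct argument.

\begin{theorem}\label{res}
Let $p$ be an odd prime, and let $\cA$ be a realization of $L_p$ in characteristic $p$. Then $D(\cA)/S\theta_E$ has the minimal free resolution
\[
0\to S(-3p+2)\to S(-p)\oplus S(-2p)\oplus S(-3p+3)\to D(\cA)/S\theta_E\to0 .
\]
Up to a shift, $M(\cA)$ is the quotient of $S$ by a complete intersection of type $(1,\,p-2,\,2p-2)$. In particular it has length $2(p-1)(p-2)$, and its largest graded component has dimension $p-2$.
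\end{theorem}

\begin{proof}
We use the coordinates of (\ref{additive}). Let $\cA^+$ be the union of $\cA$ and the line $z=0$. The derivations
\[
\theta_E,\qquad\eta_1=\varphi(x)\partial_x+\varphi(y)\partial_y,\qquad\eta_2=\varphi(y)\varphi(x+y)\partial_y
\]
lie in $D(\cA^+)$ and have determinant $\pm zQ$. Hence they form a basis of $D(\cA^+)$. Put
\[
F=\big(y(x+y)\big)^{p-1},\qquad G=\frac{x^{p-1}-y^{p-1}}{x+y},\qquad W=\big(xy(x+y)\big)^{p-1}.
\]
The form $G$ is the product of the $x-iy$ for $i\in\mathbb F_p\setminus\{0,-1\}$. So it is a polynomial, and it is prime to $F$. We have
\[
Fx^p=Wx\qquad\hbox{and}\qquad Fy^p+Gy^p(x+y)^p=Wy .
\]
These identities say that $F\eta_1+G\eta_2\equiv W\theta_E$ modulo $z$. We may therefore define a derivation $\eta_3$, of degree $3p-3$, by
\begin{equation}\label{relation}
F\eta_1+G\eta_2+z\eta_3=W\theta_E .
\end{equation}
Since $z$ is prime to $Q$, we have $\eta_3\in D(\cA)$. Moreover $\eta_3(z)=W$.

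Let $\theta\in D(\cA)$. By (\ref{local}), the derivations tangent to the pencil $\varphi(x)=0$ have the basis $\partial_y$, $x\partial_x+z\partial_z$, $(x^{p-1}-z^{p-1})\partial_z$. Thus $\theta(z)\in(z,x^{p-1})$. The other two pencils give $\theta(z)\in(z,y^{p-1})$ and $\theta(z)\in(z,(x+y)^{p-1})$. Hence $\theta(z)\in(z,W)$, and after subtracting a multiple of $\eta_3$ we get an element of $D(\cA^+)$. So $\theta_E,\eta_1,\eta_2,\eta_3$ generate $D(\cA)$.

Evaluating a relation among these generators on $z$ shows that the coefficient of $\eta_3$ is divisible by $z$. Since $\theta_E,\eta_1,\eta_2$ are independent, every relation is a multiple of (\ref{relation}). This gives the resolution, with last map $(F,G,z)$. It is minimal because all three entries have positive degree.

Sheafifying and using Serre duality, we see that up to a shift $M(\cA)$ is the graded $k$-dual of $S/(F,G,z)$. This ring is an Artinian complete intersection, so it is isomorphic to a shift of its dual.
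\end{proof}

\section{The nonfree locus of a family}\label{locus}

We now let $L$ be any rank three lattice. For a family with lattice $L$ over $R$, the {\em nonfree locus} is the set of primes of $R$ over whose residue field the arrangement is not free.

\begin{theorem}\label{codim}
The nonfree locus is closed, and each of its minimal primes has height at most two.
\end{theorem}

\begin{proof}
If $d_1,d_2$ are not integers then the nonfree locus is all of $\Spec R$, by Proposition~\ref{criterion}. So assume that they are integers.

We test $\cE$ against one of the supernatural bundles of Eisenbud and Schreyer \cite{ES}. Multiplication of binary linear forms defines a finite flat map $\rho:\PP^1\times\PP^1\to\PP^2$ over $\ZZ$, with $\rho^*\cO(1)=\cO(1,1)$. Let
\[
\cF=\rho_*\cO(d_1-1,\,d_2-1).
\]
Over any field, the K\"unneth formula shows that $\cF(-d_1)$ and $\cF(-d_2)$ have no cohomology, while $H^0(\cF(1-d_1))\neq0$.

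On a free fiber, $\cE\otimes\cF\cong\cF(-d_1)\oplus\cF(-d_2)$ has no cohomology. On a nonfree fiber, Proposition~\ref{criterion} gives an injection $\cO(1-d_1)\to\cE$. Since $\cF$ is locally free, it follows that $H^0(\cE\otimes\cF)\ne0$ there.

By Proposition~\ref{bundle} and the theorem on cohomology and base change, there is a complex
\[
K:\qquad 0\to K^0\to K^1\to K^2\to0
\]
of finitely generated projective $R$-modules that computes the cohomology of $\cE\otimes\cF$ on every fiber. By Nakayama's lemma, the nonfree locus is the support of the cohomology of $K$. In particular it is closed.

Let $\mathfrak p$ be a minimal prime of this support. The cohomology of $K_{\mathfrak p}$ is nonzero and has finite length. The New Intersection Theorem \cite{R} says that a finite free complex with this property over a Noetherian local ring has length at least the dimension of the ring. Hence $\dim R_{\mathfrak p}\le2$.
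\end{proof}

When $d_1=d_2$, the nonfree locus is locally defined by the single equation $\Delta_H$. We show that this equation never has a simple zero.

\begin{theorem}\label{parity}
Let $R$ be a discrete valuation ring with valuation $v$. Consider a family over $R$ whose generic member is free with exponents $(1,d,d)$. Then $v(\Delta_H)$ is even and does not depend on the line $H$ of the family.
\end{theorem}

\begin{proof}
For a bounded complex $C$ of $R$-modules whose cohomology has finite length, put
\[
\lambda(C)=\sum_i(-1)^i\operatorname{length}H^i(C).
\]
If $N$ has finite length then $\operatorname{Hom}(N,R)=0$, and $\operatorname{Ext}^1(N,R)$ has the same length as $N$. Therefore $\lambda(\mathbf R\mathrm{Hom}(C,R))=-\lambda(C)$.

Let $\cG=\cE(d)$. It has trivial determinant, so $\cG\cong\cG^\vee$. On the generic fiber $\cG$ is trivial, so the cohomology modules of $\cG(-1)$ and $\cG(-2)$ have finite length. Duality on $\PP^2_R$ gives
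\[
\mathbf R\Gamma(\cG(-2))\cong\mathbf R\mathrm{Hom}\big(\mathbf R\Gamma(\cG(-1)),R\big)[-2].
\]
Thus $\lambda(\mathbf R\Gamma(\cG(-2)))=-\lambda(\mathbf R\Gamma(\cG(-1)))$. The exact sequence
\[
0\to\cG(-2)\to\cG(-1)\to\cG|_H(-1)\to0
\]
now yields
\[
\lambda\big(\mathbf R\Gamma(\cG|_H(-1))\big)=2\,\lambda\big(\mathbf R\Gamma(\cG(-1))\big).
\]
By Notation~\ref{delta}, the left side equals $-v(\Delta_H)$. The right side is even and does not involve $H$.
\end{proof}

\begin{remark}
Theorem~\ref{parity} applies in particular to the local rings of a smooth complex curve. Suppose that Terao's conjecture fails along such a curve of arrangements, with general exponents $(1,d,d)$. Then at the nonfree member every one of the $2d+1$ determinants $\Delta_H$ vanishes to order at least two.
\end{remark}

In mixed characteristic, the theorem restricts fields of definition.

\begin{corollary}\label{ram}
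Let $L$ be a lattice for which $d_1=d_2=d\ge2$ is an integer, and suppose that some line contains only points of multiplicity three. Let $K$ be a number field, and suppose that there is a family with lattice $L$ over the local ring of a prime $\mathfrak p$ of $K$ lying over $p$. If $p$ divides $d-1$ to an odd power, then the ramification index of $\mathfrak p$ is even.
\end{corollary}

\begin{proof}
By Proposition~\ref{det}, the determinant $\Delta_H$ of the given line is a unit times $d-1$, and the generic member is free. By Theorem~\ref{parity}, the $\mathfrak p$-adic valuation of $d-1$ is even.
\end{proof}

\begin{example}
For Ziegler's lattice $L_3$ we have $d-1=3$, so the prime $3$ has to ramify. It does so in Example~\ref{family}, where $v(\Delta_H)=2$. For the pentagon lattice $L_2$ we have $d-1=4$, so no ramification is required. Indeed, $2$ is inert in $\mathbb Q(\sqrt5)$, and again $v(\Delta_H)=2$. Thus the smallest positive value allowed by Theorem~\ref{parity} occurs.
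\end{example}

\section{Open questions}\label{open}

\begin{enumerate}
\item Does Terao's conjecture fail over $\overline{\mathbb F}_p$ for every $p$? In \cite{T}, two primes above $11$ give a free and a nonfree reduction of one arrangement. In Example~\ref{family} there is only one prime above $p$.

\item Is a given prime exceptional for infinitely many rank three lattices? Which primes occur as nonfree reductions, with unchanged lattice, of free arrangements defined over $\mathbb Q$?

\item In all of our families the nonfree locus has codimension one. Can the value two in Theorem~\ref{codim} occur?

\item Is there an analogue of Theorem~\ref{parity} when $d_1<d_2$?
\end{enumerate}

\end{document}
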